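\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Proof}{\begin{center}\textbf{Proof}\end{center}}

\title{\bf Supersymmetric Casimir energy and the anomaly counterterm for arbitrary $a$ and $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the supersymmetry anomaly of a four-dimensional $\mathcal N=1$ SCFT with arbitrary central charges $a$ and $c$ over the space of Hermitian metrics on a complex surface. The result is a closed formula for the metric dependence of the partition function. It requires one Euclidean supercharge and a globally defined R-symmetry gauge field, but no isometry and no Lagrangian. When the surface has a nowhere vanishing holomorphic vector field, this dependence is removed by an explicit local counterterm, previously known only for $a=c$ on $S^1\times M_3$ with two supercharges. On $\mathbb R\times S^3$ we determine the vacuum energy and R-charge separately, for every stationary Hermitian metric. After the subtraction, the energy is a Bott residue and equals the supersymmetric Casimir energy found by localization. This settles the comparison left open by Panopoulos and Papadimitriou. The constant in their BPS relation is one linear combination of our charges. For the consistent currents it is independent of $c$, and we evaluate it for all static metrics.
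\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

A four-dimensional conformal field theory on the unit cylinder $\mathbb R\times S^3$ has vacuum energy $3a/4$, in the scheme where the trace anomaly has no $\square R$ term. An $\mathcal N=1$ superconformal field theory (SCFT) has a second vacuum energy, which appears in the factor relating the localized partition function on $S^1\times S^3$ to the index \cite{ACM,Assel}. For complex structure parameters $b_1,b_2>0$ it is
\begin{equation}\label{Esusy}
E_{\rm susy}=\frac{2}{27}(3c-2a)\frac{(b_1+b_2)^3}{b_1b_2}+\frac23(a-c)(b_1+b_2)\,.
\end{equation}
On the round sphere this is $4(a+3c)/27$. Bobev, Bullimore and Kim conjectured that $E_{\rm susy}$ is in general an equivariant integral of the anomaly polynomial \cite{BBK}. This was explained for Lagrangian theories in \cite{MS}, and a supergravity argument was given recently in \cite{odd}.

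The classical supersymmetry algebra implies that the partition function does not depend on the Hermitian metric \cite{CDFK}. In a diffeomorphism invariant scheme this fails. Benetti Genolini, Cassani, Martelli and Sparks observed the failure holographically, hence for $a=c$, on $S^1\times M_3$ with two supercharges. They also found a non-covariant boundary term that restores metric independence and reproduces \eqref{Esusy} \cite{BCMS1,BCMS2}. Papadimitriou traced the effect to an anomaly of the supercurrent \cite{P17,P19}. The analogous problem for flavor symmetries was treated in \cite{CDK}, where the geometric sector was left open.

For general $a$ and $c$, Panopoulos and Papadimitriou \cite{PP} derived a BPS relation from the anomalous algebra. It expresses one combination of the energy, angular momentum and R-charge as a local integral. This does not agree with \eqref{Esusy}, and they anticipated that a local counterterm breaking diffeomorphisms accounts for the difference. They have since revised the supersymmetry anomaly for $a\neq c$ and constructed the counterterm relating conformal and old-minimal supergravity \cite{PP26a,PP26b}. To our knowledge, the counterterm anticipated in \cite{PP} has not been obtained.

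In this paper we find that counterterm and determine the vacuum charges individually. Our inputs are the anomalous Ward identities and the usual cutting and gluing of path integrals. The results are the following.
\begin{enumerate}
\item Eq.~\eqref{main} gives the exact ratio of the partition functions for any two Hermitian metrics on a complex surface with smoothly trivial canonical bundle.
\item If there is a nowhere vanishing holomorphic vector field, the counterterm \eqref{ct} removes both the metric dependence and the R-symmetry anomaly.
\item For every stationary Hermitian metric on $\mathbb R\times S^3$, the vacuum energy is \eqref{Esusy} minus the counterterm per unit time, eq.~\eqref{E0}. The vacuum R-charge is \eqref{R0}.
\item For static metrics with arbitrary conformal factor, these charges and the BPS constant of \cite{PP} reduce to the elementary integrals \eqref{static}.
\end{enumerate}
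At $a=c$ we recover the holographic result of \cite{BCMS1}. In the example of \cite{PP} we recover their result once two factors of two in that calculation are corrected.

Several ideas that we use have a history. For free fields on K\"ahler manifolds, metric dependence is governed by the Quillen anomaly formula \cite{BGS,LMNS}, of which \eqref{main} is an analogue for interacting theories and non-K\"ahler metrics. The relation of $a$ and $c$ to the anomalies of the holomorphic twist is discussed in \cite{BW,Williams}. The auxiliary connection of section~\ref{sec:ct} and the residue argument are due to Bott \cite{Bott}.

Section~\ref{sec:WI} adapts the Ward identities to Hermitian backgrounds, and section~\ref{sec:metric} integrates them. We construct the counterterm in section~\ref{sec:ct} and the vacuum charges in section~\ref{sec:E}. Section~\ref{sec:static} treats static metrics. The identities used along the way are proved in the appendices.

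\section{Superconformal Ward identities on Hermitian backgrounds}
\label{sec:WI}

\subsection{The anomalies}

We couple the SCFT to the conformal supergravity fields $(e^a,A,\psi)$ and continue the conventions of \cite{P19,PP} to Euclidean signature. We set
\begin{equation}
\cW=\log Z\,,\qquad B=iA\,,\qquad f=dB\,,
\end{equation}
with $A$ allowed to be complex. Wedge products are mostly implicit, and $\slashed e=e^a\gamma_a$. If $Z$ vanishes, an equation $\delta\cW=\cA$ is to be read as $\delta Z=\cA Z$.

In the diffeomorphism invariant scheme, the anomaly under $B\to B+d\lambda$ is
\begin{equation}\label{Ranom}
\pi^2\delta_\lambda\cW=\int\lambda\,\big(k_1f^2+k_2R^{ab}R_{ab}\big)\,,\qquad
k_1=-\frac{2(5a-3c)}{27}\,,\quad k_2=\frac{c-a}{12}\,,
\end{equation}
where $R^{ab}$ is the curvature two-form of the Levi-Civita spin connection $\omega^{ab}$.

We need a $Q$-supersymmetry parameter $\ve$ of positive chirality, together with an $S$-supersymmetry parameter $\eta$ and a gravitino $\psi$ of negative chirality. Decompose $D\psi=\cR+\slashed e\,\phi$, with $\cR$ $\gamma$-traceless. The bosonic fields transform as
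\begin{equation}\label{susy}
\delta e^a=\tfrac12\bar\ve\gamma^a\psi\,,\qquad \delta B=-\tfrac34(\bar\ve\phi+\bar\eta\psi)\,,
\end{equation}
and the gravitino variation is $D\ve-\slashed e\eta$, with $D\ve=(\nabla+B)\ve$. Appendix~\ref{app:conv} shows that, to linear order in $\psi$, the fermionic anomalies of \cite{P19,PP} take the form
\begin{align}\label{Qanom}
\pi^2\delta_{\ve,\eta}\cW={}&-2\int B\big(k_1\,\delta B\,f+k_2\,\delta\omega_{ab}R^{ab}\big)\nonumber\\
&-\int\bar\eta\Big(\frac a2\,\mathbf R+\frac{5a-2c}{6}f\Big)D\psi+\frac c2\int\bar\eta\,(\mathbf W+f)\,\cR\,.
\end{align}
Here $\mathbf R=\frac14R^{ab}\gamma_{ab}$, and $\mathbf W$ is built in the same way from the Weyl tensor. We show in section~\ref{sec:revised} that the revised anomaly of \cite{PP26a,PP26b} leads to the same results.

\subsection{Hermitian backgrounds}

A nowhere vanishing solution of $D\ve=\slashed e\eta$ makes the manifold a Hermitian surface, and every Hermitian surface arises in this way \cite{KTZ,DFS}. We assume that $A$ is a global one-form. The two-form bilinear of $\ve$ is then a nowhere vanishing smooth $(2,0)$-form $\Omega$. Write
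\begin{equation}
ds^2=2h_{i\bar j}\,dz^id\bar z^{j}\,,\qquad E^i=dz^i\,,\qquad \bar E_i=h_{i\bar j}\,d\bar z^j\,,\qquad \varpi=E^i\wedge\bar E_i\,.
\end{equation}
There is a unique real one-form $v$ with $d\varpi=-2v\varpi$. We set
\begin{equation}
x=v^{1,0}\,,\qquad y=v^{0,1}\,,\qquad n=\tfrac12|v|^2\,.
\end{equation}
The torsion-free Weyl connection
\begin{equation}\label{weyl}
\hat\nabla_YZ=\nabla_YZ+v(Y)Z+v(Z)Y-g(Y,Z)\,v^\sharp
\end{equation}
is Weyl invariant and preserves the complex structure \cite{Vaisman}. In holomorphic coordinates its connection matrix on $T^{1,0}$ is the $(1,0)$-form
\begin{equation}
\Gamma^i{}_j=h^{i\bar k}\partial h_{j\bar k}+2x\,\delta^i_j\,.
\end{equation}
The curvature $\Theta=d\Gamma+\Gamma^2$ therefore has no $(0,2)$ part.

Define a global one-form $\kappa$ by $\hat\nabla\Omega=-2\kappa\otimes\Omega$. Locally,
\begin{equation}\label{kappa}
\Omega=e^{-2\lambda}dz^1dz^2\,,\qquad \kappa=\tfrac12\tr\Gamma+d\lambda\,.
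\end{equation}
Thus $\vartheta\equiv\kappa^{0,1}=\bar\partial\lambda$ is $\bar\partial$-closed and independent of the metric. We call $\lambda=0$ a holomorphic gauge. In general it exists only locally.

With $\eta=-\frac12\slashed v\ve$, the Killing spinor equation says that $\ve$ is parallel for the Weyl covariant derivative $\hat D=D+\frac12\slashed e\slashed v$. Since $\Omega$ has R-charge two and Weyl weight three, $(\hat\nabla+2B+3v)\Omega=0$. The background determined by $(h,\Omega)$ is therefore
\begin{equation}\label{bkg}
B=\kappa-\tfrac32v\,,\qquad \eta=-\tfrac12\slashed v\,\ve\,.
\end{equation}

Write $\slashed e=E^i\gamma_i+\bar E_i\gamma^i$, where $\gamma^i\ve=0$. Then \eqref{susy} gives
\begin{equation}\label{X}
\delta E^i=0\,,\qquad \delta\bar E_i=X_i\equiv\tfrac12\bar\ve\gamma_i\psi\,.
\end{equation}
The map $\psi\mapsto X$ is an isomorphism, so we may choose $X_i=\delta h_{i\bar j}\,d\bar z^j$ for any $\delta h$. By identity \eqref{id1}, the variation $\delta B$ in \eqref{susy} is then the variation of \eqref{bkg} at fixed $\Omega$. The gravitino variation vanishes, because $(\ve,\eta)$ is a Killing spinor. Hence \eqref{Qanom} is the variation of the bosonic functional $\cW[h,\Omega]$ with respect to $h$. The same statement holds with supersymmetric insertions or boundary states outside the support of $\delta h$.

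\section{Metric dependence of the partition function}
\label{sec:metric}

\subsection{Holomorphic gauge}

First let $\delta h$ be supported in a patch where $\Omega=dz^1dz^2$, so that $\kappa$ has type $(1,0)$. For one-forms $\theta_i$ define
\begin{equation}
\{\theta_1;\theta_2\theta_3\}=\int\theta_1\,(\delta\theta_2\,d\theta_3+\delta\theta_3\,d\theta_2)\,.
\end{equation}
We extend the second entry linearly to quadratic polynomials in commuting symbols. Integration by parts gives
\begin{equation}\label{swap}
\{\theta_1;\theta_2\theta_3\}-\{\theta_2;\theta_1\theta_3\}=\delta\int\theta_1\theta_2\,d\theta_3\,.
\end{equation}
The bracket vanishes if all three forms have type $(1,0)$, or if all have type $(0,1)$. With a circle denoting the traceless part of a matrix, we abbreviate
\begin{equation}
\chi=\kappa-2x=\tfrac12\partial\log\det h\,,\qquad \alpha=\kappa-v=\chi+x-y\,,\qquad \Lambda=\tr(\delta\Gamma_\circ\,\Theta_\circ)\,.
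\end{equation}
The three-form $\Lambda$ has type $(2,1)$.

Inserting identity \eqref{id2} in \eqref{Qanom}, we obtain
\begin{equation}\label{step1}
\pi^2\delta\cW=\{B;\,-k_1B^2+4k_2\alpha^2+2k_2v^2\}+4k_2\int B\Lambda-\frac a2I_a+\frac c2I_c\,,
\end{equation}
where $I_a=\int\bar\eta(\mathbf R+f)D\psi$ and $I_c=\int\bar\eta(\mathbf W+f)\cR$. These integrals are evaluated in appendix~\ref{app:id}:
\begin{align}
I_c={}&\int y\Lambda+\tfrac13\{y;\kappa^2\}\,,\label{Ic}\\
I_a={}&\int y\Lambda-\{y;(\chi-2y)^2\}-2\{y;\chi y\}+\{y;x^2\}+\{x;y^2\}\nonumber\\
&+\delta\int\big(\tfrac12n^2\varpi^2-2n\varpi\,dy\big)\,.\label{Ia}
\end{align}
The polynomial in \eqref{step1} is
\begin{equation}\label{poly}
-k_1B^2+4k_2\alpha^2+2k_2v^2=\frac{a+3c}{27}\kappa^2+a\Big(\frac13v^2-\frac49\kappa v\Big)\,.
\end{equation}

The terms containing $\Lambda$ cancel, since $B\Lambda=-\frac32y\Lambda$ and $6k_2=\frac12(c-a)$. The remaining terms proportional to $c$ sum to $\frac c9\{\kappa-\frac32x;\kappa^2\}$, which vanishes by type.

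For the terms proportional to $a$, \eqref{swap} gives
\begin{equation}
\big\{B;\tfrac1{27}\kappa^2+\tfrac13v^2-\tfrac49\kappa v\big\}
=-\tfrac12\{v;\alpha^2\}+\delta\int\kappa v\big(\tfrac13dv-\tfrac49d\kappa\big)\,.
\end{equation}
The brackets that are left combine as
\begin{align}
&-\tfrac12\{v;\alpha^2\}+\tfrac12\{y;(\chi-2y)^2\}+\{y;\chi y\}-\tfrac12\{y;x^2\}-\tfrac12\{x;y^2\}\nonumber\\
&\qquad=\{x;y\alpha\}-\{y;x\alpha\}-\tfrac12\{x;(\chi+x)^2\}+\tfrac32\{y;y^2\}=\delta\int xy\,d\alpha\,.
\end{align}
In holomorphic gauge, therefore,
\begin{equation}\label{hol}
\pi^2\delta\cW=a\,\delta\int\cS\,,
\end{equation}
where
\begin{equation}\label{S}
\boxed{\;\cS=\kappa\, v\,\big(\tfrac13dv-\tfrac49d\kappa\big)+x\,y\,d(\kappa-v)+n\,\varpi\, dy-\tfrac14n^2\varpi^2\;}
\end{equation}
We use the same expression to define $\cS$ in any gauge.

\subsection{The revised supersymmetry anomaly}
\label{sec:revised}

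Eq.~\eqref{hol} also follows from the revised anomalies. We use two results of those papers.
\begin{itemize}
\item For $a=c$ the revised anomalies coincide with those of \cite{P19}; see section 5 of \cite{PP26a}.
\item The anomaly of the old-minimal combination $\delta_Q(\ve)+\delta_S(\eta_0)$ is the variation of a local functional whose part proportional to $a-c$ is at least quadratic in the gravitino; see eqs.~(26)--(30) of \cite{PP26b}. At vanishing auxiliary scalar, $\eta_0=\frac i3\slashed A\gamma^5\ve$.
\end{itemize}
Only $B^{0,1}$ contributes to $\slashed B\ve$. In holomorphic gauge $B^{0,1}=-\frac32y$, so the spinor $\eta$ in \eqref{bkg} equals $\eta_0$. Since the gravitino variation vanishes, a functional quadratic in the gravitino has no variation linear in $\psi$. The part of $\delta\cW$ proportional to $a-c$ is therefore zero. The rest can be computed at $a=c$, where it is \eqref{hol}. From now on we use only \eqref{hol} and the bosonic anomaly \eqref{Ranom}.

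\subsection{General gauge}

Define the invariant quadratic polynomial on $2\times2$ matrices
\begin{equation}\label{P}
\cP(M)=\frac{a+3c}{108}(\tr M)^2+\frac{c-a}{6}\tr M_\circ^2=\frac{3c-2a}{27}(\tr M)^2+\frac{a-c}{3}\det M\,,
\end{equation}
and let $\cP(M,M')$ be its polarization. By \eqref{pont} and \eqref{poly},
\begin{equation}
k_1f^2+k_2R^{ab}R_{ab}=-\cP(\Theta)-a\,dv\big(\tfrac13dv-\tfrac49d\kappa\big)\,.
\end{equation}
The last term is reproduced by the gauge variation of $a\int\cS$. Hence
\begin{equation}\label{gauge}
\delta_\lambda\Big(\pi^2\cW-a\int\cS\Big)=-\int\lambda\,\cP(\Theta)\,.
\end{equation}
This also holds for finite $\lambda$, because $\Theta$ is gauge invariant.

Any $\delta h$ is a sum of variations supported in small patches. For each of these, a compactly supported gauge transformation relates the given $\Omega$ to one that is in holomorphic gauge near the support. Use \eqref{hol}, \eqref{gauge} and $\delta\cP(\Theta)=2\,d\cP(\delta\Gamma,\Theta)$. Since $\cP(\delta\Gamma,\Theta)$ has type $(2,1)$, we find
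\begin{equation}\label{var}
\delta\Big(\pi^2\cW-a\int\cS\Big)=2\int d\lambda\,\cP(\delta\Gamma,\Theta)=2\int\vartheta\,\cP(\delta\Gamma,\Theta)\,.
\end{equation}
The last expression is globally defined, so it applies to every $\delta h$.

To integrate it, introduce the transgression form
\begin{equation}
T(\Gamma_1,\Gamma_0)=2\int_0^1ds\;\cP(\Gamma_1-\Gamma_0,\Theta_s)\,,
\end{equation}
where $\Theta_s$ is the curvature of $\Gamma_0+s(\Gamma_1-\Gamma_0)$. It satisfies the standard identities
\begin{align}\label{trans}
dT&=\cP(\Theta_1)-\cP(\Theta_0)\,,\nonumber\\
\delta T&=2\cP(\delta\Gamma_1,\Theta_1)-2\cP(\delta\Gamma_0,\Theta_0)-d\cP(\Gamma_1-\Gamma_0,\delta\Gamma_1+\delta\Gamma_0)\,.
\end{align}
For connections of type $(1,0)$, the last term is the derivative of a $(2,0)$-form. It integrates to zero against $\vartheta$, because $\bar\partial\vartheta=0$. The space of Hermitian metrics is convex, so on a compact surface any two metrics $h_0$ and $h_1$ satisfy
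\begin{equation}\label{main}
\boxed{\;Z[h_1,\Omega]=Z[h_0,\Omega]\,\exp\frac1{\pi^2}\int\Big(\vartheta\,T(\Gamma_1,\Gamma_0)+a\,\cS[h_1]-a\,\cS[h_0]\Big)\;}
\end{equation}
For K\"ahler metrics $v=0$ and only the transgression remains. If $\Omega$ is holomorphic, only $\cS$ remains and the ratio is independent of $c$.

\section{The local counterterm}
\label{sec:ct}

Eq.~\eqref{main} involves a reference metric. A nowhere vanishing holomorphic vector field $V$, which need not be Killing, lets us remove it. Define
\begin{equation}
\zeta=\frac{h_{i\bar j}\bar V^{j}dz^i}{h_{k\bar l}V^k\bar V^{l}}\,,\qquad \mathsf M^i{}_j=\hat\nabla_jV^i\,,\qquad \Gamma_V=\Gamma-\zeta\,\mathsf M\,.
\end{equation}
In local coordinates $(w,z)$ with $V=\partial_w$, the absence of torsion gives $\mathsf M=\iota_V\Gamma$. So $\Gamma_V$ is a $(1,0)$-form that annihilates $V$, and is proportional to $dz$. The same is true of its curvature and of its variation with $h$. Therefore
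\begin{equation}\label{bott}
\cP(\Theta_V)=0\,,\qquad \cP(\delta\Gamma_V,\Theta_V)=0\,.
\end{equation}
Since $\zeta\wedge\zeta=0$, the transgression form is simply
\begin{equation}\label{TV}
T_V\equiv T(\Gamma,\Gamma_V)=\zeta\,\big(2\cP(\mathsf M,\Theta)-\cP(\mathsf M)\,d\zeta\big)\,,\qquad dT_V=\cP(\Theta)\,.
\end{equation}
It has type $(2,1)$, so $\kappa T_V=\vartheta T_V$.

By \eqref{trans} and \eqref{bott}, the metric variation of $\int\kappa T_V$ is the right-hand side of \eqref{var}. Its gauge variation is $\int d\lambda\,T_V=-\int\lambda\cP(\Theta)$, the right-hand side of \eqref{gauge}. We conclude that
\begin{equation}\label{ct}
\boxed{\;Z_{\rm susy}=Z\,e^{-\int\cC}\,,\qquad \cC=\frac1{\pi^2}\big(\kappa\,T_V+a\,\cS\big)\,,\qquad \kappa=iA+\tfrac32v\;}
\end{equation}
is \emph{independent of the Hermitian metric and invariant under R-symmetry gauge transformations connected to the identity}.

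The four-form $\cC$ is local in the metric, the complex structure, $V$ and $A$. It is linear in $A$ once $d\kappa$ is written as $\frac12\tr\Theta$. It is not a counterterm of conformal supergravity, because it depends on the complex structure and on $V$. This is the sense in which it breaks diffeomorphism invariance.

\section{Supersymmetric Casimir energy}
\label{sec:E}

We now take $\mathbb R\times S^3=\mathbb C^2\setminus\{0\}$, with
\begin{equation}
V=b_1z^1\partial_1+b_2z^2\partial_2=\tfrac12(\partial_\tau-i\xi)\,,\qquad \Sigma\equiv b_1+b_2\,.
\end{equation}
Here $\tau$ is Euclidean time and $\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$. Let $h$ be any Hermitian metric invariant under $\partial_\tau$. The Killing spinor is time independent when $\Omega$ is, that is, when
\begin{equation}\label{slope}
\lambda=\tfrac12\Sigma\,\tau+\tilde\lambda\,,\qquad \partial_\tau\tilde\lambda=0\,.
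\end{equation}
The Hamiltonian $H$ then commutes with the supercharge. By the vacuum we mean the state corresponding to the identity operator, prepared by a smooth supersymmetric filling of $S^3$ with no insertions.

\subsection{Capping the cylinder}

Let $\mathbb B=\{\tau\le0\}\cup\{0\}$. Choose smooth data $(h_0,\lambda_0)$ on this ball that agree with $(h,\lambda)$ near the boundary. Near the origin take $\lambda_0$ constant and $h_0=\mathrm{diag}(1/b_1,1/b_2)$. The path integral on $\mathbb B$ prepares a supersymmetric state $\Psi_0$.

We identify states that have the same overlaps with all supersymmetric states. With this identification, \eqref{gauge} and \eqref{var} show that another choice of $(h_0,\lambda_0)$ only rescales $\Psi_0$. Moreover, $\Psi_0$ is nonzero. To see this, extend the data to $\mathbb C^2$ so that the metric is flat and $\lambda=0$ outside a compact set. By the same equations, the resulting overlap is a nonzero multiple of the flat space vacuum amplitude.

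For $L\geq0$ define a second filling $(h_L,\lambda_L)$. On $-L\le\tau\le0$ it equals $(h,\lambda)$. On the remaining ball it is the pullback of $(h_0,\lambda_0-\frac12\Sigma L)$ by the linear map $z^i\mapsto e^{b_iL}z^i$. The constant shift makes $\lambda_L$ smooth and does not affect $B$. This background is the original cap followed by a cylinder of length $L$, so it prepares
\begin{equation}
\Psi_L=e^{-LH}\Psi_0\,.
\end{equation}

The two fillings have the same complex structure and agree near $\partial\mathbb B$. By \eqref{gauge} and \eqref{var}, the functional
\begin{equation}
F[h,\lambda]=\frac1{\pi^2}\int_{\mathbb B}\big(a\,\cS-\lambda\,\cP(\Theta)\big)
\end{equation}
has the same variation as $\cW$ under changes of $h$ and $\lambda$ in the interior. Hence $\Psi_L=e^{F_L-F_0}\Psi_0$.

Away from the origin $\cP(\Theta)=dT_V$, and Stokes' theorem gives
\begin{equation}\label{FL}
F_L=\int_{\mathbb B}\cC+\frac{\lambda_L(0)}{\pi^2}\oint_0T_V-\frac1{\pi^2}\int_{\partial\mathbb B}\lambda\,T_V\,,
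\end{equation}
where $\oint_0$ is over a small sphere around the origin. The last term and the contribution of the cap to the first term are independent of $L$.

Near the origin $\Gamma=0$, $\mathsf M=\mathbf b\equiv\mathrm{diag}(b_1,b_2)$ and, in the coordinates of the cap, $\zeta=\sum_i\bar z^idz^i/\sum_ib_i|z^i|^2$. Thus
\begin{equation}\label{res}
\oint_0T_V=-\cP(\mathbf b)\oint_0\zeta\,d\zeta=4\pi^2\,\cP(\mathbf b)\int_0^1\frac{ds}{\big(b_1s+b_2(1-s)\big)^2}=4\pi^2\,\frac{\cP(\mathbf b)}{b_1b_2}\,.
\end{equation}
This is Bott's residue of $\cP$ at the zero of $V$. Since $\lambda_L(0)=\lambda_0(0)-\frac12\Sigma L$, the difference $F_L-F_0$ is exactly linear in $L$. The vacuum is therefore an eigenstate of $H$, with energy
\begin{equation}\label{E0}
\boxed{\;E_0=2\Sigma\,\frac{\cP(\mathbf b)}{b_1b_2}-\int_{S^3}\iota_\tau\cC=E_{\rm susy}-\int_{S^3}\iota_\tau\cC\;}
\end{equation}
The second equality follows by comparing \eqref{P} with \eqref{Esusy}.

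Passing from $Z$ to $Z_{\rm susy}$ adds $\int_{S^3}\iota_\tau\cC$ to $H$. In the scheme \eqref{ct}, the vacuum energy of any $\mathcal N=1$ SCFT is thus \eqref{Esusy}, for every stationary Hermitian metric.

\subsection{Vacuum R-charge and the BPS relation}

We fix the sign of the consistent R-charge by $R=\partial H/\partial\nu$ under $B\to B+\nu\,d\tau$. This shift replaces the slope $\frac12\Sigma$ in \eqref{slope} by $\frac12\Sigma+\nu$, and the argument above is otherwise unchanged. Differentiating with respect to $\nu$ gives
\begin{equation}\label{R0}
\boxed{\;R_0=\frac{2E_{\rm susy}}{\Sigma}-\frac1{\pi^2}\int_{S^3}\Big(T_V+a\,v\big(\tfrac13dv-\tfrac49d\kappa\big)\Big)\;}
\end{equation}
The integral is again the contribution of the counterterm.

Suppose now that $h$ and $\lambda$ are also invariant under $\xi$, as they are for the backgrounds of \cite{PP}. We can choose a $\xi$-invariant cap. Diffeomorphisms are not anomalous, so the vacuum has zero angular momentum along $\xi$.

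The BPS relation of \cite{PP} fixes the generator of $2\bar V=\partial_\tau+i\xi$, combined with the R-rotation that leaves the Killing spinor invariant. Its value for the consistent currents ($\omega_{\mathcal T}=\omega_{\mathcal J}=0$ there) is therefore
\begin{equation}\label{BPS}
\cE_{\rm BPS}=E_0-\tfrac12\Sigma R_0\,.
\end{equation}
The other members of their two-parameter family differ by fluxes of Bardeen--Zumino currents.

The residue cancels in \eqref{BPS}. The BPS constant thus comes entirely from the counterterm, and it vanishes in the scheme \eqref{ct}. This explains why it need not agree with $E_{\rm susy}$.

The form $T_V$ also cancels. Invariance of the metric gives $\iota_{\bar V}\Theta=0$, and hence $dT_V=\cP(\Theta)=0$ on the cylinder. Then $d\tilde\lambda\,T_V$ is the derivative of a stationary form, and $\int\iota_\tau(\kappa T_V)=\frac12\Sigma\int T_V$. We are left with
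\begin{equation}\label{BPS2}
\cE_{\rm BPS}=-\frac a{\pi^2}\int_{S^3}\Big(\iota_\tau\cS-\tfrac12\Sigma\,v\big(\tfrac13dv-\tfrac49d\kappa\big)\Big)\,,
\end{equation}
which is independent of $c$.

\section{Casimir energy on static backgrounds}
\label{sec:static}

\subsection{General static metric}

Consider the metrics
\begin{equation}\label{metric}
ds^2=e^{2\Phi}\big(d\tau^2+\sigma^2+ds_2^2\big)\,,\qquad \iota_\xi\sigma=1\,,\qquad d\sigma=u\,\vol_2\,,
\end{equation}
with all data invariant under $\partial_\tau$ and $\xi$. These include the $\mathbb R\times S^3$ backgrounds of \cite{PP} with $b_1,b_2>0$. Let $K$, $\nabla$ and $\square$ denote the Gaussian curvature, gradient and Laplacian of the transverse metric $ds_2^2$, and define
\begin{equation}
\langle G\rangle=\frac1{\pi^2}\int_{S^3}G\;\sigma\,\vol_2\,.
\end{equation}

From $i\varpi=e^{2\Phi}(d\tau\,\sigma+\vol_2)$ and \eqref{kappa} we find
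\begin{equation}
\zeta=d\tau+i\sigma\,,\qquad v=\tfrac12u\,d\tau-d\Phi\,,\qquad \kappa=\tfrac12u\,\zeta-\tfrac i2\varrho\,,\qquad d\varrho=K\,\vol_2\,.
\end{equation}
Here $\varrho$ is a global one-form. Since $\mathcal L_V\Omega=-\mathcal L_{\bar V}\Omega=\frac12\Sigma\,\Omega$, it obeys $\iota_\tau\varrho=0$ and $\iota_\xi\varrho=\Sigma$.

To compute $\mathsf M$ we may set $\Phi=0$. Then $\nabla_VV=0$, while $\nabla_YV=\frac u4Y$ for transverse $(1,0)$ vectors $Y$. With $v(V)=\frac u4$, eq.~\eqref{weyl} gives $\mathsf M=\frac u2\mathbf 1$. Therefore
\begin{equation}
T_V=\frac{a+3c}{27}\,\zeta\Big(u\,d\kappa-\frac{u^2}4d\zeta\Big)=i\,\frac{a+3c}{108}\,(u^3-2uK)\,\zeta\,\vol_2\,.
\end{equation}

The four terms of \eqref{S} contribute to $\pi^{-2}\int\iota_\tau\cS$ as follows, in order:
\begin{align}
&-\tfrac1{18}\big\langle u^4-\tfrac32u^2K\big\rangle+\tfrac1{36}\Sigma\,\langle u^3-2uK\rangle\,,
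&&\tfrac1{16}\langle u^4-u^2K\rangle+\tfrac18\langle u\nabla u\cdot\nabla\Phi\rangle\,,\nonumber\\
&\tfrac12\big\langle\big(\tfrac14u^2+|\nabla\Phi|^2\big)\big(\tfrac12\square\Phi-\tfrac14u^2\big)\big\rangle\,,
&&\tfrac18\big\langle\big(\tfrac14u^2+|\nabla\Phi|^2\big)^2\big\rangle\,.
\end{align}
For the first we used $\int\varrho\,d(u^2)\,\sigma=\pi^2\langle u^2K-\Sigma u^3\rangle$. That term is independent of $\Phi$ because $d\kappa\,d\kappa=d\kappa\,dv=0$. The terms linear in $\Phi$ cancel in the sum. Setting
\begin{equation}
\mathcal U=\frac{19u^4-24u^2K}{1152}+\frac1{16}u^2|\nabla\Phi|^2-\frac14|\nabla\Phi|^2\square\Phi-\frac18|\nabla\Phi|^4\,,
\end{equation}
we obtain
\begin{equation}\label{static}
\boxed{\;\begin{aligned}
E_0&=E_{\rm susy}+a\langle\mathcal U\rangle-\frac{5a-3c}{216}\,\Sigma\,\langle u^3-2uK\rangle\,,\\
R_0&=\frac{2E_{\rm susy}}\Sigma+\frac{a+3c}{108}\,\langle u^3-2uK\rangle\,,\\
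\cE_{\rm BPS}&=a\langle\mathcal U\rangle-\frac a{36}\,\Sigma\,\langle u^3-2uK\rangle\,.
\end{aligned}\;}
\end{equation}

On the unit round sphere, $b_1=b_2=1$, $u=2$, $K=4$ and $\langle1\rangle=2$. These formulas then give $E_0=3a/4$ and $R_0=0$, with all dependence on $c$ cancelling.

For $a=c$ and $\Phi=0$ we can compare with holography. The dictionary to \cite{BCMS1} is $u_{\rm there}=-2u$, $R_{2d}=2K$, $\gamma=\Sigma/2$ and $\kappa_5^{-2}=a/\pi^2$. With it, $E_0-E_{\rm susy}$ agrees term by term with the boundary terms in eqs.~(17) and (18) of that paper.

\subsection{The round sphere with unequal $b_1$ and $b_2$}

The example of \cite{PP} is $ds^2=4(N^2d\tau^2+ds^2_{S^3})$, with the unit round metric on $S^3$ and $N^2=b_1^2\cos^2\frac\theta2+b_2^2\sin^2\frac\theta2$. Put $s=b_1^2+b_2^2$ and $p=b_1b_2$. In the form \eqref{metric} we have $e^\Phi=2N$ and
\begin{equation}
ds_2^2=\frac{dN^2}{\mathcal G}+\frac{\mathcal G}{N^4}\,\frac{(b_2d\varphi_1-b_1d\varphi_2)^2}{(b_1^2-b_2^2)^2}\,,\qquad \mathcal G=(b_1^2-N^2)(N^2-b_2^2)\,.
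\end{equation}
The local data are
\begin{equation}
u=\frac{2p}N\,,\quad K=\frac{6p^2}{N^2}-s\,,\quad |\nabla\Phi|^2=s-N^2-\frac{p^2}{N^2}\,,\quad \square\Phi=\frac{3p^2}{N^2}-N^2-s\,.
\end{equation}
Using $\langle G\rangle=\frac4{b_1^2-b_2^2}\int_{b_2}^{b_1}G\,N^{-2}dN$, we find
\begin{equation}
\langle\mathcal U\rangle=\frac{s^2+sp-11p^2}{18\,p\,\Sigma}\,,\qquad \langle u^3-2uK\rangle=-\frac{8s}p\,.
\end{equation}
Hence
\begin{equation}\label{example}
\boxed{\;\begin{aligned}
R_0&=-\frac{2(5a-3c)}{27}\,\frac{(b_1-b_2)^2}{b_1b_2}\,,\\
\cE_{\rm BPS}&=\frac{3a}2\,\frac p\Sigma+\frac{(b_1-b_2)^2}{9\,p\,\Sigma}\,(c_1s+c_2p)\,,\qquad c_1=\frac{5a}2\,,\quad c_2=\frac{19a}2\,.
\end{aligned}\;}
\end{equation}

The result of \cite{PP} for the consistent currents has the same form, with $c_1=\frac12(7a+c)$ and $c_2=\frac12(19a+3c)$. The difference comes from two factors of two in section 5.1 of that paper.
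\begin{itemize}
\item The factor $\frac12$ from antisymmetrization is omitted in expanding $\gamma_\rho\gamma^{[\mu}{}_\nu\delta^{\rho]}_\sigma$. Restoring it replaces $5a-c$ by $5a-2c$ in their local charge, as in \eqref{Qanom}. This lowers both $c_1$ and $c_2$ by $3c/2$.
\item The $F\widetilde R$ term of the supercurrent variation is moved inside a bracket multiplied by $\frac12$ without being doubled. Restoring its coefficient lowers $c_1$ by $a-c$.
\end{itemize}
With these changes their calculation gives exactly \eqref{example}. Since it proceeds through the supercharge anticommutator, this is an independent check of sections~\ref{sec:metric} to \ref{sec:E}.

\section{Discussion}

The supersymmetry anomaly determines the full dependence of the partition function on the Hermitian metric, for all $a$ and $c$. On a capped cylinder the answer splits into a local density and a residue at the zero of the holomorphic vector field. The residue is the supersymmetric Casimir energy of localization. The local density is the counterterm, and it alone produces the constant in the BPS relation of \cite{PP}. The derivation uses no Lagrangian, and it gives a field theory origin for the fixed point formula of \cite{BBK} in the unflavored four-dimensional case.

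Some questions remain. We have constructed one counterterm with the required properties, and it reproduces the holographic one at $a=c$. We have not classified the metric independent local functionals that could be added to it. Covariant counterterms such as $\int R^2$ cause no difficulty, since they shift $\cW$ and $\int\cC$ equally. We have also assumed a trivial R-symmetry bundle, which excludes twisted backgrounds such as $T^2\times S^2$, and we have set flavor backgrounds to zero. Including the latter should connect \eqref{main} with the results of \cite{CDK}.

\appendix

\section{Conventions and the chiral form of the anomaly}
\label{app:conv}

In the continuation from \cite{P19,PP}, $i\epsilon^{\mu\nu\rho\sigma}$ becomes the Euclidean volume tensor of the complex orientation. Thus $\widetilde F=-{\star f}$ and $\gamma^{\mu\nu}=({\star\gamma})^{\mu\nu}\gamma^5$. The fermionic anomaly is $\int(-\bar\ve\cA_Q+\bar\eta\cA_S)$, and we use its split into Bardeen--Zumino and covariant parts from section 3 of \cite{PP}.

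After multiplication by $\pi^2$, the Bardeen--Zumino part is
\begin{equation}
-2\int B\big(k_1\,\delta B\,f+k_2\,\delta\Gamma^{\rm LC}_{ab}R^{ab}\big)\,,
\end{equation}
where $\Gamma^{\rm LC}$ is the Christoffel connection. Writing $\delta e_a=X_{ab}e^b$, the covariant $Q$-anomaly contributes $2k_2\int fR^{ab}X_{ab}$. Since $\delta\omega_{ab}=\delta\Gamma^{\rm LC}_{ab}-DX_{ab}$, these two terms sum to the first line of \eqref{Qanom}.

With $\psi_{\rho\sigma}=2D_{[\rho}\psi_{\sigma]}$, the covariant $S$-anomaly is
\begin{equation}
\pi^2\cA_S^{\rm cov}=-\Big[\frac{5a-2c}{12}{\star f}^{\rho\sigma}+\frac a4{\star\mathbf R}^{\rho\sigma}+\frac c4\mathbf W^{\rho\sigma}+\frac c{12}\big(2f_-^{\rho\sigma}+f^{\mu\rho}\gamma_\mu{}^\sigma\big)\Big]\psi_{\rho\sigma}\,,
\end{equation}
where $f_-=\frac12(f-{\star f})$. The last two terms involve only the anti-self-dual part of $\psi_{\rho\sigma}$. This consists of $\cR_{\rho\sigma}$ and a term of the form $\gamma_{\rho\sigma}\epsilon$, which they annihilate. Using $\gamma^\sigma\cR_{\rho\sigma}=0$, they reduce to $-\frac c4(\mathbf W+f)^{\rho\sigma}\cR_{\rho\sigma}$. This gives the second line of \eqref{Qanom}.

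\section{Identities on Hermitian surfaces}
\label{app:id}

We work in holomorphic gauge; \eqref{id1} and \eqref{pont} are gauge invariant. We treat $E$ as a column and $\bar E$, $X$ as rows. Define a row $\bx$ and a column $\by$ by $x=\bx E$ and $y=\bar E\by$, so that $n=\bx\by$. In this appendix $H=\Gamma-2v$, with curvature $\Theta_H=\Theta-2dv$, which has no $(2,0)$ part. The structure equations $dE=-\Gamma E$ and $d\bar E=-\bar EH$ imply
\begin{equation}\label{struct}
\Theta E=0\,,\qquad \bar E\Theta_H=0\,,\qquad \delta\Gamma E=0\,,\qquad \hat DX\equiv dX+XH=-\bar E\,\delta H\,.
\end{equation}
The derivative $\hat D$ acts with $\Gamma$ on $E$ and $\bx$, and with $H$ on $\bar E$, $X$ and $\by$. From $\{\gamma_i,\gamma^j\}=2\delta_i^j$ and \eqref{X},
\begin{equation}\label{dict}
\bar\eta\psi=X\by\,,\qquad \hat D\psi\leftrightarrow\hat DX\,,\qquad D\psi\leftrightarrow\hat DX+X\mathsf N\,,\qquad \mathsf N=x-E\bx+\by\bar E\,.
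\end{equation}

For $2\times2$ matrices put $M^\#=\tr M-M$ and $(M,M')=\tr(MM'^\#)$. Polarizing the Cayley--Hamilton theorem gives
\begin{align}
MM'^\#+M'M^\#&=(M,M')\,,\label{CH1}\\
\tr(M_1M_2M_3+M_1M_3M_2)&=\textstyle\sum_{\rm cyclic}\tr M_1\tr(M_2M_3)-\tr M_1\tr M_2\tr M_3\,.\label{CH2}
\end{align}
We represent $(1,1)$-forms as $[M]=M^i{}_kE^k\bar E_i$. Then $\varpi=[\mathbf 1]$ and $[M][M']=\frac12(M,M')\varpi^2$.

\subsection*{The gravitino curvature}

Let $\delta\Pi^i{}_j=\delta\Gamma^i{}_j-\frac23(\delta\kappa\,\delta^i_j+E^i\delta\kappa_j)$, where $\delta\kappa=\delta\kappa_jE^j$. Then
\begin{equation}\label{id1}
\cR\leftrightarrow-\bar E\,\delta\Pi\,,\qquad -\tfrac34(\bar\ve\phi+\bar\eta\psi)=\delta\kappa-\tfrac32\delta v\,.
\end{equation}
\Proof
We have $\hat D\psi=\cR+\slashed e\hat\phi$, with $\hat\phi=\phi+\frac12\slashed v\psi$ and $\bar\ve\hat\phi=\bar\ve\phi+\bar\eta\psi$. The term $\slashed e\hat\phi$ corresponds to $\bar E_i\,\bar\ve\hat\phi+\frac12E^j\,\bar\ve\gamma_{ij}\hat\phi$. On the other hand, \eqref{struct} gives
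\begin{equation}
\hat DX_i=-(\bar E\,\delta\Pi)_i+\bar E_i\big(2\delta v-\tfrac43\delta\kappa\big)+\tfrac23E^j\big(\bar E_j\delta\kappa_i-\bar E_i\delta\kappa_j\big)\,.
\end{equation}
The tensor $\delta\Pi^i{}_{jk}$ is symmetric and traceless. The first term therefore has spin $3/2$ and is the $\gamma$-traceless part. Comparing the other terms proves the claim.\hfill$\blacksquare$

\subsection*{The spin connection}

The Levi-Civita connection satisfies
\begin{align}
R^{ab}R_{ab}&=-2\tr\Theta_\circ^2-4(d\alpha)^2-2(dv)^2\,,\label{pont}\\
-2\int B\,\delta\omega_{ab}R^{ab}&=4\int B\Lambda+\{B;4\alpha^2+2v^2\}-4\int f\,\bar\eta D\psi\,.\label{id2}
\end{align}
\Proof
Let $\hat\omega=\omega+\Delta$, with $\Delta^{ab}=e^av^b-e^bv^a$, and let a dot denote contraction of both frame indices. On the two chiral spin bundles, $\hat\omega$ acts as $\mathrm{diag}(-\alpha,\alpha)$ and as $\Gamma_\circ$. Hence
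\begin{equation}
\hat R\cdot\hat R=-2\tr\Theta_\circ^2-4(d\alpha)^2\,,\qquad \delta\hat\omega\cdot\hat R=-2\Lambda-4\,\delta\alpha\,d\alpha\,.
\end{equation}
We have $\Delta\cdot R=0$ by the Bianchi identity, and $\Delta\cdot\Delta^2=0$. The transgression from $\omega$ to $\hat\omega$ is thus $\Delta\cdot D\Delta=2v\,dv$. Its exterior derivative gives \eqref{pont}, and its variation gives
\begin{equation}\label{tv}
2\,\delta\omega\cdot R=2\,\delta\hat\omega\cdot\hat R-2\,\delta(v\,dv)-d\big(\Delta\cdot(2\delta\omega+\delta\Delta)\big)\,.
\end{equation}
The torsion constraint, the definition of $\Delta$ and the Killing spinor equation give, respectively,
\begin{align}
\Delta\cdot\delta\omega&=-2v_aD\delta e^a\,,\nonumber\\
\Delta\cdot\delta\Delta&=2|v|^2e_a\delta e^a+2v\,\delta v-4v\,v_a\delta e^a\,,\\
\bar\eta D\psi&=v_aD\delta e^a+v\,v_a\delta e^a-\tfrac12|v|^2e_a\delta e^a\,.\nonumber
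\end{align}
So $\Delta\cdot(2\delta\omega+\delta\Delta)=2v\,\delta v-4\bar\eta D\psi$. Integrating \eqref{tv} against $-B$ and using $\int\big(B\,\delta(v\,dv)+fv\,\delta v\big)=\{B;v^2\}$ proves \eqref{id2}.\hfill$\blacksquare$

\subsection*{The integral $I_c$}

The integral $I_c=\int\bar\eta(\mathbf W+f)\cR$ is given by \eqref{Ic}.
\Proof
Write $(\Theta^{1,1})^j{}_i=\Theta^{jl}_{ik}E^k\bar E_l$. By \eqref{struct} the coefficients are symmetric in $i$ and $k$, so
\begin{equation}
\Theta^{jl}_{ik}=\mathsf W^{jl}_{ik}+\big(\delta^j_i\mathsf A^l{}_k+\delta^l_i\mathsf C^j{}_k+(i\leftrightarrow k)\big)\,,\qquad \tr\mathsf C=0\,.
\end{equation}
The totally traceless part $\mathsf W$ is the anti-self-dual Weyl tensor, and $\bar E\mathsf W=0$. Taking the trace gives $2(d\kappa)_-=[3\mathsf A_\circ+\mathsf C]$, while $\bar E\Theta_H=0$ gives $(dv)_-=[\mathsf A_\circ-\mathsf C]$. Hence $f_-=2[\mathsf C]$.

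By \eqref{id1}, the integrand of $I_c$ is $-\bar E\,\delta\Pi\,(\mathsf W^\#+f_-)\by$. Its first term is $y\tr(\delta\Pi\,\mathsf W)$, by \eqref{CH1}. Its second term is $-\varpi^2\,\by^k\delta\Pi^i{}_{jk}\mathsf C^j{}_i$, which is also the contribution of $\mathsf C$ to $y\tr(\delta\Pi\,\Theta)$. The matrix $\mathsf A$ does not contribute to that trace, because $\delta\Pi$ is symmetric and traceless. Using $\Theta E=0$, we conclude that
\begin{equation}
I_c=\int y\tr(\delta\Pi\,\Theta)=\int y\big(\Lambda+\tfrac23\,\delta\kappa\,d\kappa\big)\,,
\end{equation}
which is \eqref{Ic}.\hfill$\blacksquare$

\subsection*{The integral $I_a$}

The integral $I_a=\int\bar\eta(\mathbf R+f)D\psi$ is given by \eqref{Ia}.
\Proof
We have $D^2\psi=(\mathbf R-f)\psi$, and the curvature of $H+\mathsf N$ has trace $2f$. So \eqref{dict} gives
\begin{equation}
I_a=\int(\hat DX+X\mathsf N)\big(\Theta_H+\hat D\mathsf N+\mathsf N^2\big)^\#\by\,.
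\end{equation}
Set $r=X\by$, $\mathbf p=\hat D\by$, $q=(\hat D\bx)\by$ and $q'=\bx\mathbf p$. Then
\begin{align}
X\mathsf N&=Xx+\delta\varpi\,\bx+r\bar E\,,& (\hat D\mathsf N)^\#\by&=dy\,\by-Eq-\mathbf p\,y\,,\nonumber\\
(\mathsf N^2)^\#\by&=-n\big((y-x)E+\varpi\by\big)\,,& d(n\varpi)&=(q+q')\varpi\,,\\
(\hat DX)E&=2\,\delta v\,\varpi\,,& (\hat DX)\by&=dr+X\mathbf p\,.\nonumber
\end{align}
We expand in the number of explicit factors of $\bx$ and $\by$. Dropping total derivatives and terms that vanish by type, the four orders are
\begin{align}
J_1&=-y\,(\delta H,\Theta_H)\,,\nonumber\\
J_2&=-2(n\,\delta\varpi+rx)\,dv+2X\mathbf p\,dy-2\,\delta v\,\varpi q\,,\nonumber\\
J_3&=rx\,dy+(xy-n\varpi)X\mathbf p+\delta\varpi\,(n\,dy-2xq-q'y)+q'r\varpi-2n(y-x)\,\delta v\,\varpi\,,\nonumber\\
J_4&=2n\,xy\,\delta\varpi-n^2\varpi\,\delta\varpi\,.
\end{align}
For $J_1$ we used \eqref{CH1} and $\bar E\Theta_H=0$. The first term of $J_2$ is $X\mathsf N\Theta_H^\#\by$, reduced by applying \eqref{CH2} to $EX$, $\by\bx$ and $\Theta_H$, with $\Theta_HE=-2dv\,E$. Since $\frac12\tr H=\chi-2y$,
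\begin{equation}\label{J1}
\int J_1=\int y\Lambda-\{y;(\chi-2y)^2\}\,.
\end{equation}

For the other terms write $X=\bar Em$, $M=\by\bx$, $\partial y=[U]$ and $\bar\partial x=-[U']$. The identity $\varpi\,dv=0$ gives $\tr U=\tr U'$. The $(1,1)$ parts that we need are
\begin{gather}
\delta\varpi=[m]\,,\qquad xy=[M]\,,\qquad xr=[mM]\,,\qquad X\mathbf p=-[mU]\,,\nonumber\\
xq=[U'M]\,,\qquad q'y=[MU]\,,\qquad q'r=[mMU]\,.
\end{gather}
Split $\delta=\delta_0+\delta_v$, where $\delta_0$ varies the metric at fixed $v$ and $\delta_v$ varies $v$ at fixed metric. Then $\delta_0\by=-m\by$, $\delta_0U=-mU$ and $\delta_0\varpi^2=\tr m\,\varpi^2$.

First, $2X\mathbf p\,dy=-\tr m\,(dy)^2$ and $\delta\chi=\frac12\partial\tr m$, so
\begin{equation}\label{J2}
\int2X\mathbf p\,dy=-2\{y;\chi y\}\,.
\end{equation}

Next, the other terms of $J_2+J_3$ that do not contain $\delta v$ equal $\frac12\varpi^2$ times
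\begin{align}
&-n(m,U)+(mM,U)-(M,mU)-(m,MU)+\tr(mMU)+n\tr(mU)\nonumber\\
&\qquad+2\big(n(m,U')-(mM,U')-(m,U'M)\big)\,.
\end{align}
By \eqref{CH2}, the second line vanishes and the first is $2\big(n\tr(mU)+\tr U\tr(mM)-n\tr m\tr U\big)$. These terms therefore equal $-2\delta_0(n\varpi\,dy)$. Varying $\varpi xy=\frac12n\varpi^2$ shows that $J_4=\frac12\delta_0(n^2\varpi^2)$. Together they contribute
\begin{equation}\label{J3}
\delta_0\int\big(\tfrac12n^2\varpi^2-2n\varpi\,dy\big)\,.
\end{equation}

Finally, consider the terms containing $\delta v$. We have $-2n(y-x)\,\delta v\,\varpi=\frac12\delta_v(n^2\varpi^2)$. Up to a total derivative,
\begin{align}
-2\,\delta v\,\varpi q+2\delta_v(n\varpi\,dy)&=-2(\delta x\,q+q'\delta y)\varpi+2(\delta_vn)\,\varpi\,dy\nonumber\\
&=2y\,\delta x\,dx+2x\,\delta y\,dy\,,
\end{align}
where the last step uses $\tr U=\tr U'$. These terms therefore contribute
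\begin{equation}\label{J4}
\delta_v\int\big(\tfrac12n^2\varpi^2-2n\varpi\,dy\big)+\{y;x^2\}+\{x;y^2\}\,.
\end{equation}
The sum of \eqref{J1}, \eqref{J2}, \eqref{J3} and \eqref{J4} is \eqref{Ia}.\hfill$\blacksquare$

\end{document}
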